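\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title{The clique adjacency bound of strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The clique adjacency bound is an upper bound on the clique number of an edge-regular graph. We settle a conjecture and a question of Greaves and Soicher about this bound for strongly regular graphs. They conjectured that, outside the range where it equals the trivial bound $\lambda+2$, it is at most one below the Delsarte bound. We show that the difference is unbounded, and we give an upper bound for it that is asymptotically attained. We also find infinitely many parameter tuples with $k<v/2$ for which strongly regular graphs exist, but none of them attains the clique adjacency bound.
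\end{abstract}

\section{Introduction}

A $k$-regular graph on $v$ vertices is \emph{edge-regular} with parameters $(v,k,\lambda)$ if each edge lies in exactly $\lambda$ triangles. Its \emph{clique adjacency polynomial} is
\[ C(b,y):=b(b+1)(v-y)-2by(k-y+1)+y(y-1)(\lambda-y+2). \]
If $K$ is a clique of order $y$ and a vertex $z\notin K$ has $e_z$ neighbours in $K$, then $C(b,y)=\sum_{z\notin K}(e_z-b)(e_z-b-1)$, which is nonnegative for every integer $b$. This led Soicher \cite{S10,S15} to the \emph{clique adjacency bound} $\beta$: the least integer $\beta\geq 2$ such that $C(b,\beta+1)<0$ for some $b\in\Z$. The clique number is at most $\beta$, and $\beta\leq\lambda+2$. The bound refines Neumaier's counting argument for regular cliques \cite{N81} by using that the numbers $e_z$ are integers.

For a strongly regular graph with parameters $(v,k,\lambda,\mu)$ and smallest eigenvalue $-m$, one also has the \emph{Delsarte bound} $D:=\lfloor 1+k/m\rfloor$, see \cite{D73}. Greaves and Soicher \cite{GS} proved that $\beta\leq D$, with strict inequality infinitely often, and that $\beta=\lambda+2$ if $\lambda+1\leq k/m$. In Section 5 of their paper they left the following two problems open.

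\medskip\noindent\textbf{Conjecture.} \emph{If $\beta<\lfloor k/m\rfloor$, then $\lambda+1\leq k/m$. In other words, if $\lambda+1>k/m$, then $D-\beta\leq 1$.}

\medskip\noindent\textbf{Question.} \emph{Are there strongly regular graphs with $k<v/2$ such that every strongly regular graph with the same parameters has clique number less than $\beta$?}

\medskip\noindent They verified the conjecture for all feasible parameters with $v\leq 1300$. It is printed in \cite{GS} without the integer part. In that form it already fails for the Paley graph of order $17$, which appears in their table, so we take the weaker statement above as the intended one.

There has been further work on these bounds. Evans \cite{E} extended the method to regular induced subgraphs and proved another conjecture from \cite{GS}, which compares $\beta$ with the Hoffman bound. Greaves, Koolen and Park \cite{GKP} improved the Delsarte bound with a cubic polynomial for maximal cliques, and Rigg and Bamberg \cite{RB} adapted the clique adjacency polynomial to arbitrary graphs. As far as we know, the two problems above have remained open.

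In this paper we settle both. In Section \ref{sec:poly} we express the clique adjacency polynomial in terms of the eigenvalues. In Section \ref{sec:gap} we disprove the conjecture and prove a corrected version, which is asymptotically attained by graphs with $D-\beta\sim\sqrt{D/12}$. In Section \ref{sec:notattained} we answer the question affirmatively with an infinite family of parameter tuples.

\section{The clique adjacency polynomial}\label{sec:poly}

Throughout, $\Gamma$ is a strongly regular graph with parameters $(v,k,\lambda,\mu)$ that is \emph{primitive}, i.e., both $\Gamma$ and its complement are connected. Its eigenvalues are $k>r>-m$, with $r>0$ and $m>1$. We put
\[ \ell:=v-k-1,\qquad w:=v-2k+\lambda,\qquad c:=1+\frac km,\qquad e:=\frac{\mu}{m}. \]
Thus $D=\lfloor c\rfloor$. The number $w$ counts the vertices adjacent to neither end of an edge, so $w\geq 0$. The standard relations
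\[ \lambda-\mu=r-m,\qquad k-\mu=rm,\qquad \mu\ell=k(k-\lambda-1) \]
(see \cite[Chapter 1]{BVM}) give
\begin{gather}
c=r+1+e,\qquad \lambda+2-c=(m-1)(e-1),\label{eq:ce}\\
c\ell=(r+1)(v-c),\qquad w=\ell-(r+1)(m-1),\qquad (c-1)w=r\ell.\label{eq:w}
\end{gather}
By (\ref{eq:ce}), the condition $\lambda+1>k/m$ is equivalent to $e>1$.

For a real number $y$ with $0<y<v$, we define
\[ M(y):=\frac{y(k-y+1)}{v-y},\qquad N(y):=y-M(y)=\frac{y\ell}{v-y}. \]
If $K$ is a clique of order $y$, these are the average numbers of neighbours and of non-neighbours in $K$ of a vertex outside $K$. Note that $N(c)=r+1$ and $M(c)=e$. The next lemma gives the corresponding variance. Greaves and Soicher \cite[Section 4]{GS} obtained related identities along certain lines in the $(b,y)$-plane.

\begin{lemma}\label{lem:var}
Let $0<y<v$, $M=M(y)$ and $N=N(y)$. Then for every $b$ we have
\[ \frac{C(b,y)}{v-y}=(M-b)(M-b-1)+V(y), \]
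where
\[ V(y):=\frac{(c-y)\,N\,(N+m-1)}{v-c}. \]
\end{lemma}
\begin{proof}
The difference $C(b,y)/(v-y)-(M-b)(M-b-1)$ does not depend on $b$. As $C(y-1,y)=y(y-1)w$, taking $b=y-1$ shows that this difference equals
\[ \frac{y(y-1)w}{v-y}-N(N-1)=N\Big(1-N+\frac{(y-1)w}{\ell}\Big). \]
It therefore suffices to show that
\[ (v-y)\Big(1+\frac{(y-1)w}{\ell}\Big)-y\ell=\frac{(c-y)\big(y\ell+(m-1)(v-y)\big)}{v-c}. \]
Both sides are polynomials in $y$ of degree at most $2$. For $y=v$ both equal $-v\ell$. By (\ref{eq:w}), both vanish for $y=c$, and both equal $v(r+1)(m-1)/\ell$ for $y=0$.
\end{proof}

\noindent The following lemma extends an observation made in \cite[Section 5]{GS} for cliques of order $\lambda+2$.

\begin{lemma}\label{lem:mono}
Let $y$ be an integer with $2\leq y\leq k$. If $C(b,y+1)\geq 0$ for all $b\in\Z$, then $C(b,y)\geq 0$ for all $b\in\Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:var}, the minimum of $C(b,y)$ over $b\in\Z$ is attained for $b=\lfloor M(y)\rfloor$, and this value satisfies $0\leq b\leq y-1$. We have the identity
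\begin{align*}
(y+1)C(b,y)={}&(y-1-b)\,C(b,y+1)+b\,C(b+1,y+1)\\
&+(y+1)(y-b)(y-b-1).
\end{align*}
Indeed, both sides are affine functions of $(v,k,\lambda)$ with the same linear part, and they agree for $(v,k,\lambda)=(y+1,y,y-1)$. The three terms on the right are nonnegative.
\end{proof}

\begin{corollary}\label{cor:integral}
If $c$ and $e$ are integers, then $\beta=c$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:var}, $C(b,c)=(v-c)(e-b)(e-b-1)\geq 0$ for all $b\in\Z$. Lemma \ref{lem:mono} then gives $\beta\geq c$. On the other hand, $V(c+1)<0$, so $C(b,c+1)<0$ for $b=\lfloor M(c+1)\rfloor$.
\end{proof}

\section{The distance to the Delsarte bound}\label{sec:gap}

In this section we study how large $D-\beta$ can be when $\lambda+1>k/m$. We first give upper bounds, and then show that the conjectured bound of $1$ fails by as much as these allow.

\subsection{Upper bounds}

Let $\rho:=k/(v-1)$ be the density of $\Gamma$. The following theorem is our corrected version of the conjecture.

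\begin{theorem}\label{thm:upper}
If $\lambda+1>k/m$, then
\begin{itemize}
\item[$(a)$] $D-\beta<(3-2\sqrt2)D+2$, and
\item[$(b)$] $\displaystyle D-\beta<1+\frac{D+1}{\beta+1}\cdot\frac{1}{4\rho(1-\rho)}$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $y:=\beta+1$. If $y>c$, then $\beta\geq D$ and there is nothing to prove. So suppose that $y\leq c$, and choose $b\in\Z$ with $C(b,y)<0$. Write $M=M(y)$, $N=N(y)$ and $\varphi:=M-b$. As $V(y)\geq 0$, Lemma \ref{lem:var} gives
\begin{equation}\label{eq:phi}
0<\varphi<1,\qquad V(y)<\varphi(1-\varphi).
\end{equation}
Since $0<M<y$, it follows that $0\leq b\leq y-1$. Now $C(0,y)=y(y-1)(\lambda+2-y)\geq 0$, because $y\leq c<\lambda+2$, and $C(y-1,y)=y(y-1)w\geq 0$. Hence $1\leq b\leq y-2$, that is,
\begin{equation}\label{eq:MN}
M\geq 1+\varphi,\qquad N\geq 2-\varphi.
\end{equation}
In particular $N+m-1>m$. As $cm/(v-c)=(k+m)/(v-c)>\rho$, we obtain
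\begin{equation}\label{eq:V}
V(y)\geq\Big(1-\frac yc\Big)\rho N.
\end{equation}
Moreover, $N/y=\ell/(v-y)\geq 1-\rho$, and so $M/y\leq\rho$.

Using $N\geq(1-\rho)y$ in (\ref{eq:V}) and $V(y)<\frac14$, we find
\[ c-y<\frac cy\cdot\frac{1}{4\rho(1-\rho)}. \]
As $D-\beta\leq c-y+1$ and $c<D+1$, this proves $(b)$.

Using instead $\rho\geq M/y=M/(M+N)$ in (\ref{eq:V}), we get from (\ref{eq:phi}) that
\begin{equation}\label{eq:ratio}
1-\frac yc<\frac{\varphi(1-\varphi)}{M}+\frac{\varphi(1-\varphi)}{N}.
\end{equation}
By (\ref{eq:MN}), the right-hand side is at most $3u/(2+u)$, where $u=\varphi(1-\varphi)\leq\frac14$. It is thus at most $\frac13$, so $y>2c/3$. Also by (\ref{eq:MN}), each of the two terms in (\ref{eq:ratio}) is at most
\[ \max_{0\leq t\leq 1}\frac{t(1-t)}{1+t}=3-2\sqrt2. \]
One of them is at most $1/(2y)$, since $\max\{M,N\}\geq y/2$. Therefore
\[ c-y<(3-2\sqrt2)c+\frac{c}{2y}<(3-2\sqrt2)(D+1)+\frac34, \]
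and $(a)$ follows because $3-2\sqrt2<\frac14$.
\end{proof}

\subsection{Graphs of negative Latin square type}

We write $\mathrm{NL}_g(n)$ for the parameter tuple
\[ \big(n^2,\;g(n+1),\;g^2+3g-n,\;g(g+1)\big). \]
For this tuple we have
\[ r=g,\qquad m=n-g,\qquad e=\frac{g(g+1)}{n-g},\qquad c=g+1+e. \]
Our counterexamples are among the following well-known graphs, which come from uniform cyclotomy \cite{BMW,BWX}.

\begin{proposition}\label{prop:cyc}
Let $q$ be a prime power and $1\leq j\leq q$. Let $S$ be a union of $j$ cosets of the subgroup of index $q+1$ in $\F_{q^4}^*$. Then the Cayley graph $\Gamma(q,j)$ on the additive group of $\F_{q^4}$ with connection set $S$ is strongly regular with parameters $\mathrm{NL}_{j(q-1)}(q^2)$.
\end{proposition}

\noindent One counterexample can be checked directly. The graph $\Gamma(23,3)$ has parameters $(279841,34980,4025,4422)$ and $m=463$, so that $\lfloor k/m\rfloor=75<\lambda+1$. However,
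\[ C(9,75)=25178940-47123100+21933600=-10560, \]
and hence $\beta\leq 74$. The main result of this subsection is the following.

\begin{theorem}\label{thm:counter}
For a prime power $q$, put $j:=\lfloor(3q/4)^{1/3}\rfloor$. The graph $\Gamma(q,j)$ satisfies $\lambda+1>k/m$ for all large $q$, and as $q\to\infty$,
\[ D-\beta\;\sim\;\frac{v}{4k}\;\sim\;\sqrt{\frac{D}{12}}. \]
In particular, $D-\beta$ is unbounded, and Theorem \ref{thm:upper}$(b)$ is asymptotically attained.
\end{theorem}

\noindent We first estimate the quantities in Lemma \ref{lem:var}.

\begin{lemma}\label{lem:asym}
Consider a sequence of tuples $\mathrm{NL}_g(n)$ with $g\to\infty$, $g/n\to 0$ and $e>1$. For each of them let $2\leq y\leq c$, and put $x:=y/c$. Then $e\sim g^2/n$, $c\sim g$, and
\[ M(y)=ex+o(1),\qquad V(y)=(1+o(1))\,ex(1-x). \]
\end{lemma}
\begin{proof}
We have $e\sim g^2/n=o(g)$, and so $c\sim g$. Since $M(c)=e$,
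\[ \frac{M(y)}{ex}=\frac{k-y+1}{k-c+1}\cdot\frac{v-c}{v-y}=1+O(c/k)=1+O(1/n). \]
As $e=o(n)$, this gives the estimate for $M(y)$. Next, $N(y)\sim y=cx$, $N(y)+m-1\sim n$ and $v-c\sim n^2$. Hence $V(y)=(1+o(1))\,c^2x(1-x)/n$, and $c^2/n\sim e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
With $g=j(q-1)$ and $n=q^2$, we compute
\[ e-j^2=\frac{(q-1)j(j-1)^2-j^2}{q^2-j(q-1)}. \]
As $j^3/q\to\frac34$, we get $e=j^2+\frac34+o(1)$. In particular $e>1$, and so $\lambda+1>k/m$, for large $q$. Lemma \ref{lem:asym} applies, and it gives
\[ D\sim c\sim jq,\qquad \frac ce\sim\frac qj\sim\frac vk\sim\frac1\rho. \]

Fix $\varepsilon$ with $0<\varepsilon<\frac14$, and let $y:=\lfloor c-\varepsilon c/e\rfloor$ and $x:=y/c$. Since $e\to\infty$ and $e/c\to 0$, we have $x\to 1$ and $e(1-x)\to\varepsilon$. By Lemma \ref{lem:asym}, $M(y)-j^2\to\frac34-\varepsilon$ and $V(y)\to\varepsilon$. Lemma \ref{lem:var} now shows that
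\[ \frac{C(j^2,y)}{v-y}\;\longrightarrow\;\Big(\frac34-\varepsilon\Big)\Big(-\frac14-\varepsilon\Big)+\varepsilon=\Big(\varepsilon+\frac34\Big)\Big(\varepsilon-\frac14\Big)<0. \]
For large $q$ we thus have $\beta\leq y-1$, and so $D-\beta>c-y\geq\varepsilon c/e$. As $\varepsilon$ can be taken arbitrarily close to $\frac14$, it follows that $D-\beta\geq(1-o(1))\,v/(4k)$.

Conversely, $(D+1)/(\beta+1)$ is bounded by Theorem \ref{thm:upper}$(a)$. Part $(b)$ of that theorem then gives $D-\beta=O(q/j)=o(D)$. So $(D+1)/(\beta+1)\to 1$, and a second application of part $(b)$ gives $D-\beta\leq(1+o(1))\,v/(4k)$. Finally,
\[ \frac{(D-\beta)^2}{D}\sim\frac{q}{16j^3}\sim\frac1{12}.\qedhere \]
\end{proof}

\noindent The numbers $\beta$ and $D$ depend only on the parameters, and so do the proofs above. At the level of parameters, the constant in Theorem \ref{thm:upper}$(a)$ is best possible as well.

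\begin{proposition}\label{prop:feasible}
Put $e_0:=1+1/\sqrt2$. The tuples $\mathrm{NL}_g(\lfloor g^2/e_0\rfloor)$ satisfy $\lambda+1>k/m$ for large $g$, and $\beta/D\to 2\sqrt2-2$ as $g\to\infty$.
\end{proposition}
\begin{proof}
We have $e\to e_0>1$. Fix $x$ with $2\sqrt2-2<x<1$, and put $y:=\lfloor xc\rfloor$ and $z:=e_0x$. Then $\sqrt2<z<2$. By Lemmas \ref{lem:var} and \ref{lem:asym},
\[ \frac{C(1,y)}{v-y}\;\longrightarrow\;(z-1)(z-2)+z-\frac{z^2}{e_0}=(\sqrt2-1)(z-\sqrt2)(z-2-\sqrt2)<0. \]
Hence $\limsup\beta/D\leq 2\sqrt2-2$. The reverse inequality for the lower limit follows from Theorem \ref{thm:upper}$(a)$.
\end{proof}

\noindent The eigenvalue multiplicities of these tuples are the integers $k$ and $\ell$. We do not know whether graphs with these parameters exist.

\section{Parameters for which the bound is not attained}\label{sec:notattained}

For every odd prime power $q$, the switching class of Taylor's unitary two-graph contains a strongly regular graph with parameters
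\[ \Big(q^3+1,\ \tfrac12q(q^2+1),\ \tfrac14(q^2+3)(q-1),\ \tfrac14(q^2+1)(q+1)\Big), \]
see \cite{T} and \cite[Chapter 8]{BVM}. Its complement has parameters
\begin{equation}\label{eq:taylor}
\Big(q^3+1,\ \tfrac12q(q^2-1),\ \tfrac14(q+1)(q^2-3),\ \tfrac14(q-1)(q^2-1)\Big),
\end{equation}
for which $k<v/2$. In this section we prove the following theorem, which answers the question of Greaves and Soicher.

\begin{theorem}\label{thm:question}
Let $q\equiv 3\pmod 4$ be a prime power, and suppose that some prime $p\equiv 3\pmod 4$ has an odd exponent in the factorization of $q-1$. Then the clique adjacency bound for the parameters \emph{(\ref{eq:taylor})} is $q^2-q+1$, but every strongly regular graph with these parameters has clique number at most $q^2-q$.
\end{theorem}

\noindent The hypothesis holds with $p=3$ for every prime $q\equiv 7\pmod{36}$, so by Dirichlet's theorem it holds infinitely often. The first case is $(344,168,92,72)$, with $\beta=43$.

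We start with the standard bound for incoherent sets in regular two-graphs \cite{T}. Gillespie \cite{G} related the case of equality to quasi-symmetric designs, and local obstructions for such designs were given by Blokhuis and Calderbank \cite{BC}. Our argument is of the same Bruck--Ryser type, but we apply it directly to an eigenspace.

\begin{lemma}\label{lem:rank}
Suppose $v=2(k+m)$. Let $A$ be the adjacency matrix of $\Gamma$, and put $G:=2A-J+2mI$. Then $G^2=2(r+m)G$, and $G$ has rank
\[ f:=\frac{v(2m-1)}{2(r+m)}. \]
The principal submatrix of $G$ on a clique is $(2m-2)I+J$, and every clique has order at most $f$.
\end{lemma}
\begin{proof}
The matrix $G$ annihilates the all-ones vector and the eigenspace of $A$ for $-m$, and it acts as $2(r+m)$ on the eigenspace for $r$. Its trace is $v(2m-1)$, which gives the rank. The last claim holds because $(2m-2)I+J$ is positive definite.
\end{proof}

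\noindent This already gives a sporadic example. There is a strongly regular graph with parameters $(276,135,78,54)$, see \cite{GoS,BVM}. Here $r=27$, $m=3$, $c=46$ and $e=18$. So $\beta=46$ by Corollary \ref{cor:integral}, whereas $f=23$.

For the parameters (\ref{eq:taylor}) we have $v=2(k+m)$ and
\[ r=\frac{q^2-1}{2},\qquad m=\frac{q+1}{2},\qquad e=\frac{(q-1)^2}{2},\qquad c=f=q^2-q+1. \]
Corollary \ref{cor:integral} gives $\beta=c$, and Lemma \ref{lem:rank} alone does not exclude a clique of this order. To exclude it, we compute an invariant of the column space $U\subseteq\Q^v$ of $G$, equipped with the standard inner product.

We recall some facts from \cite[Chapters III and IV]{Se}. Let $p$ be an odd prime, and let $R$ be the ring of rationals with denominator prime to $p$. For units $u,u'$ of $R$, the Hilbert symbol at $p$ is given by
\begin{equation}\label{eq:hilbert}
(p^au,p^{a'}u')_p=\Big(\frac{-1}{p}\Big)^{aa'}\Big(\frac up\Big)^{a'}\Big(\frac{u'}{p}\Big)^{a}.
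\end{equation}
If $U$ has an orthogonal basis whose vectors have squared lengths $a_1,\ldots,a_f$, then the \emph{Hasse invariant} $\epsilon_p(U):=\prod_{i<j}(a_i,a_j)_p$ does not depend on the basis. We also use that, as $p$ is odd, a symmetric matrix over $R$ whose determinant is a unit is congruent over $R$ to a diagonal matrix with unit entries.

From now on, $q$ and $p$ are as in Theorem \ref{thm:question}, and $\Gamma$ is any strongly regular graph with parameters (\ref{eq:taylor}).

\begin{lemma}\label{lem:plus}
We have $\epsilon_p(U)=1$.
\end{lemma}
\begin{proof}
As $2(r+m)=q(q+1)\equiv 2\pmod p$, the symmetric idempotent $E:=G/(q(q+1))$ has entries in $R$. So $R^v$ is the orthogonal direct sum of the free modules $ER^v$ and $(I-E)R^v$. The Gram determinants of these two modules lie in $R$ and their product is a unit, so both are units. Hence $U$, which is spanned by $ER^v$, has an orthogonal basis whose squared lengths are units. The claim follows from (\ref{eq:hilbert}).
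\end{proof}

\begin{lemma}\label{lem:minus}
If $\Gamma$ has a clique of order $c$, then $\epsilon_p(U)=-1$.
\end{lemma}
\begin{proof}
Let $u_1,\ldots,u_c$ be the columns of $G$ indexed by the clique. By Lemma \ref{lem:rank}, their Gram matrix is $q(q+1)\big((q-1)I+J\big)$. As $c=f$, they form a basis of $U$.

The vector $u_1+\cdots+u_c$ has squared length $d_0:=q^3(q+1)c$, which is a unit because $c\equiv 1\pmod p$. Put $n:=c-1$ and $t:=q(q^2-1)$. The $n$ vectors $u_i-u_c$ with $i\leq n$ are orthogonal to $u_1+\cdots+u_c$ and have Gram matrix $t(I+J)$, where $\det(I+J)=c$. So $U$ has an orthogonal basis with squared lengths $d_0,td_1,\ldots,td_n$, where the $d_i$ are units and $d_1\cdots d_n$ is $c$ times the square of a unit.

Write $t=p^at_0$ with $t_0$ a unit. By assumption $a$ is odd, and so (\ref{eq:hilbert}) gives
\[ \epsilon_p(U)=\Big(\frac{d_0}{p}\Big)^{n}\Big(\frac{-1}{p}\Big)^{\binom n2}\Big(\frac{t_0^{\,n}\,d_1\cdots d_n}{p}\Big)^{n-1}. \]
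Since $q\equiv 3\pmod 4$, we have $n=q(q-1)\equiv 2\pmod 4$. Thus $n$ is even and $\binom n2$ is odd. The first factor is therefore $1$, and so is the last one, as $c\equiv 1\pmod p$. The middle factor is $-1$ because $p\equiv 3\pmod 4$.
\end{proof}

\noindent By Lemmas \ref{lem:plus} and \ref{lem:minus}, the graph $\Gamma$ has no clique of order $\beta=q^2-q+1$. This proves Theorem \ref{thm:question}.

\end{document}
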